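\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ssb}{\mathsf{b}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

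\begin{document}

\title[Free Harnesses]{Free Harnesses and the Complex Burgers Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harness is a process with linear two-sided regressions. We call it free if its past and future become independent when the probability is weighted by the conditional variance. Free quadratic harnesses and classical versions of free L\'evy processes are examples. We show that bounded free harnesses are governed by a positive constant and two arbitrary compactly supported measures. Such data define exactly one canonical free harness. It is Markov, its one dimensional laws solve the complex Burgers equation, and its two dimensional laws are given by an exponential formula. Every free harness is recovered from a canonical one and boundary data. We also prove that canonical free harnesses describe the small jumps of all bounded Markov harnesses that satisfy a trace class condition.
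\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Harnesses go back to Hammersley \cite{Ham}. In this paper a \emph{harness} is a real process $(X_t)_{t\in[0,1]}$ that is bounded by a constant and satisfies
\begin{equation}\label{linreg}
\E[X_t|\F_{s,u}]=\frac{u-t}{u-s}X_s+\frac{t-s}{u-s}X_u,\qquad s<t<u.
\end{equation}
Here $\F_{s,u}$ is generated by $\F_{\le s}=\sigma(X_r:r\le s)$ and $\F_{\ge u}=\sigma(X_r:r\ge u)$. A process on $[0,\infty)$ that satisfies \eqref{linreg} and
\begin{equation}\label{standard}
\E X_t=0,\qquad \E[X_sX_t]=\min(s,t),\qquad |X_t|\le K(1+t)
\end{equation}
will be identified with the harness $(1-t)X_{t/(1-t)}$, which vanishes at $t=0$ and $t=1$.

Williams showed that the continuous square-integrable processes with property \eqref{linreg} are Brownian motions with drift, see \cite{MY}. Once jumps are allowed, there are many more examples. Bryc, Matysiak and Weso\l owski \cite{BMW1} studied the \emph{quadratic} harnesses, for which $\Var[X_t|\F_{s,u}]$ is a quadratic polynomial in $X_s,X_u$. These are described by five constants $\eta,\theta,\sigma,\tau,\gamma$ and are tied to the Askey--Wilson polynomials \cite{BW}. In \cite{BMW} the same authors constructed the free quadratic harness, which is the case $\gamma=-\sigma\tau$.

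Our aim is to remove the quadratic assumption from the free case. We single out the property that makes these processes free, and we study all harnesses that have it. Put
\[
W_{t,s,u}=\frac{u-s}{(u-t)(t-s)}\bigl(X_t-\E[X_t|\F_{s,u}]\bigr)^2,\qquad V_{s,u}=\E[W_{t,s,u}|\F_{s,u}].
\]
Thus $V_{s,u}$ is the normalized conditional variance. For $0<s<u<1$ we write $W_s'=W_{s/2,0,s}$ and $W_u''=W_{(u+1)/2,u,1}$. We will see that $V_{s,u}$ does not depend on $t$, and that the numbers
\[
c=\E V_{s,u},\qquad c\lambda=\E[W_s'W_u'']
\]
do not depend on $s,u$. We call a harness \emph{free} if $c>0$, $\lambda>0$, and
\begin{equation}\label{free}
c\,\E[\xi V_{s,u}\zeta]=\E[\xi V_{s,u}]\,\E[V_{s,u}\zeta]
\end{equation}
for all $s<u$, all bounded $\F_{\le s}$-measurable $\xi$ and all bounded $\F_{\ge u}$-measurable $\zeta$. In words, the past and the future are independent under $c^{-1}V_{s,u}\,d\PP$. We call a harness \emph{balanced}, with constant $\lambda>0$, if
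\begin{equation}\label{balanced}
\E[\xi V_{s,u}\zeta]=\lambda\,\E\xi\,\E\zeta .
\end{equation}
A balanced harness is free, with $c=\lambda$. Suppose that $X$ is Markov and that $(X_s,X_u)$ has a positive density $p_{s,u}$ with respect to the product of its marginals. Then \eqref{balanced} says that $V_{s,u}=\lambda/p_{s,u}(X_s,X_u)$.

The main result is that a balanced harness can join any two laws, and in only one way.

\begin{theorem}\label{main}
Let $\lambda>0$ and let $\mu_0,\mu_1$ be compactly supported probability measures on $\R$. There is a balanced harness $Y$ with constant $\lambda$ such that $Y_0$ has law $\mu_0$ and $Y_1$ has law $\mu_1$. It is unique in law, and it has the following properties.
\begin{enumerate}
\item[(i)] $Y$ is a Markov process.
\item[(ii)] For $0<t<1$, $Y_t$ has a density $\rho_t$. There is a function $v(t,x)$ such that $\varrho=\lambda\rho$ and $v$ solve, in the sense of distributions on $(0,1)\times\R$,
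\begin{equation}\label{euler}
\partial_t\varrho+\partial_x(\varrho v)=0,\qquad
\partial_t(\varrho v)+\partial_x\Bigl(\varrho v^2-\frac{\pi^2}{3}\varrho^3\Bigr)=0 .
\end{equation}
\item[(iii)] If $0\le s<u\le1$ and $t\mapsto z_t$ is an affine map of $[s,u]$ into the upper half-plane $\C_+$, then
\begin{equation}\label{twopoint}
1-\lambda(u-s)\,\E\frac1{(z_s-Y_s)(z_u-Y_u)}=\exp\Bigl(-\lambda\int_s^u\!\!\int_\R\frac{\rho_t(x)}{(z_t-x)^2}\,dx\,dt\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

System \eqref{euler} is the conservative form of the complex Burgers equation $\partial_t\omega+\omega\,\partial_x\omega=0$ for $\omega=v+i\pi\varrho$. It determines $\rho_t$ from $\mu_0,\mu_1$ (Lemma \ref{l:unique}), and then \eqref{twopoint} determines the transition probabilities.

The second theorem reduces all free harnesses to the balanced ones. Suppose that $(X_t-X_0)/t$ has a finite limit as $t\downarrow0$ through the rationals, almost surely under $c^{-1}W''_{1/2}\,d\PP$. We then call the law of the limit under this measure the \emph{initial slope law}. Otherwise the initial slope law is void. The \emph{final slope law} is defined by reversing time.

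\begin{theorem}\label{structure}
Let $X$ be a free harness.
\begin{enumerate}
\item[(i)] There is a unique triple $(\lambda,\mu_0,\mu_1)$ such that the process $Y$ of Theorem \ref{main} satisfies
\[
\E[W_s'\,f(X)\,W_u'']=c\lambda\,\E f(Y)
\]
for all $0<s<u<1$ and all bounded measurable functions $f$ of the path on $[s,u]$.
\item[(ii)] Conditionally on $(X_0,X_1)$, the process $X$ is almost surely either an affine function of $t$ or a free harness with the same triple. For $X=Y$ the second case occurs for $\mu_0\otimes\mu_1$-almost all end values.
\item[(iii)] If $X_0$ and $X_1$ are constant, then the law of $X$ is determined by these constants, by $c$, by the triple, and by the two slope laws. The initial slope law can be dropped from this list unless there is a nonempty open interval $I$ with $\PP(Y_t\in X_0+tI)=0$ for all $t\in(0,1]$. The symmetric statement holds for the final slope law.
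\end{enumerate}
\end{theorem}

The measures $\mu_0$ and $\mu_1$ play the role of two L\'evy measures, one for each end of the time interval. For the free quadratic harness both are semicircle laws. For classical versions of free L\'evy processes, $\mu_0$ is arbitrary and $\mu_1=\delta_0$. Both facts are checked in Section \ref{s:functional}. Apart from the almost everywhere statement in (ii), we do not determine which boundary data in (iii) occur. In particular, we use the existence theorem of \cite{BMW} for our first example and do not reprove it.

The third theorem concerns harnesses that need not be free. Let $X$ be a Markov harness and let $\nu_t$ be the law of $X_t$. For $0<t<1$ and a polynomial $f$, the limits
\begin{equation}\label{HT}
\begin{split}
H_tf(X_t)&=\lim_{h\downarrow0}h^{-1}\E[(X_{t+h}-X_t)f(X_{t+h})|X_t],\\
T_tf(X_t)&=\lim_{h\downarrow0}h^{-1}\E[(X_{t+h}-X_t)^2f(X_{t+h})|X_t]
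\end{split}
\end{equation}
always exist. We call $X$ \emph{nuclear} if $T_t$ extends to a trace class operator on $L^2(\nu_t)$, and $H_t$ extends to a bounded operator whose norm is locally bounded in $t\in(0,1)$. An integral kernel $k_t(x,y)$ for $T_t$ corresponds to jumps from $x$ at rate $k_t(x,y)\nu_t(dy)/(y-x)^2$. So the diagonal of $T_t$ is the intensity of small jumps. Lipschitz kernels and bounded densities give nuclear harnesses (Lemma \ref{l:lipschitz}).

\begin{theorem}\label{universal}
Let $X$ be a nuclear Markov harness. The measure $E\mapsto\tr(1_ET_t)$ is nonnegative and absolutely continuous, and its total mass $\lambda$ does not depend on $t$. If $\lambda>0$, then there is a unique balanced harness $Y$ with constant $\lambda$ such that
\[
\tr(1_ET_t)=\lambda\,\PP(Y_t\in E)\qquad\text{for all $0<t<1$ and all Borel sets $E$.}
\]
\end{theorem}

Thus the small jumps of every nuclear harness obey \eqref{euler}, and their intensity is determined by its limits at the two ends of the time interval.

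Several earlier results are close to ours. Biane \cite{Bia} constructed the classical Markov versions of processes with free increments, and Anshelevich \cite{Ans} found their generators in the L\'evy case. Bryc and Wang \cite{BWang} showed that the $q$-Brownian motion is locally a Cauchy process with drift. System \eqref{euler} was derived by Matytsin \cite{Mat} for the asymptotics of the Harish-Chandra--Itzykson--Zuber integral. Guionnet \cite{Gui} made this rigorous, obtained solutions from a variational problem, and related them to free Brownian bridges. Menon \cite{Men} connected that problem with the attractive Calogero--Moser system; see also \cite{MM}. Our finite-state approximation is akin to Wang's derivation of the classical free Brownian motion from the finite free heat flow \cite{Wang}. The encoding of a harness by an operator that is affine in $t$ comes from \cite{BMW1,BMW,BWgen}.

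The three theorems are proved in Section \ref{s:constr}. Sections \ref{s:functional}--\ref{s:trace} contain the auxiliary results.

\section{Moment functional and the commutation equation}\label{s:functional}

Let $\cA$ be the algebra of real polynomials in two non-commuting variables $\sA,\sB$. Put
\[
\sX_t=(1-t)\sA+t\sB,\qquad \sH=\sB-\sA,\qquad \sT=\sB\sA-\sA\sB .
\]
Then $[\sH,\sX_t]=\sT$ and $[\sX_t,\sX_s]=(t-s)\sT$. We also use harnesses indexed by subintervals $[a,b]\subset[0,1]$, where $a<b$.

\begin{lemma}\label{l:functional}
A bounded process $(X_t)_{t\in[a,b]}$ is a harness if and only if there is a linear functional $\varphi$ on $\cA$ such that $\varphi(1)=1$ and
\begin{equation}\label{moments}
\E[X_{t_1}\cdots X_{t_n}]=\varphi(\sX_{t_1}\cdots\sX_{t_n}),\qquad a\le t_1\le\dots\le t_n\le b .
\end{equation}
The products on the right span $\cA$, so $\varphi$ is unique.

Suppose that $\varphi$ is a linear functional and that, for each finite set of times from a dense subset of $[a,b]$, the right sides of \eqref{moments} are the joint moments of random variables bounded by $K$. Then $\varphi$ is the functional of a harness on $[a,b]$ bounded by $K$.
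\end{lemma}

\begin{proof}
Put $t_0=a$ and $t_{n+1}=b$. For a harness, the left side of \eqref{moments} is affine in $t_i\in[t_{i-1},t_{i+1}]$. On the connected set $t_0<\dots<t_{n+1}$ it is therefore locally, and hence globally, a multi-affine polynomial. If some of these inequalities are equalities, then some $t_i$ is an end point of a non-degenerate interval $[t_{i-1},t_{i+1}]$, and moving it inside removes an equality. By induction, the same polynomial gives all the moments in \eqref{moments}.

The coefficients of the multi-affine polynomial $\prod_i(\sA+t_i\sH)$ are the words of length $n$ in $\sA,\sH$, and such words form a basis of $\cA$. This defines $\varphi$ and proves the spanning property. Conversely, \eqref{moments} gives \eqref{linreg} when tested against polynomials, which suffices for bounded variables.

The last statement follows from Kolmogorov's extension theorem, because a limit of moment sequences of measures on $[-K,K]^n$ is again such a sequence.
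\end{proof}

In particular, harnesses are continuous in $L^2$. If $\xi$ is a polynomial in the variables $X_t$, we define its \emph{symbol} $\hat\xi\in\cA$ by writing each monomial in increasing order of times and replacing $X_t$ by $\sX_t$. Then $\E\xi=\varphi(\hat\xi)$.

Conditioning on an event from $\F_{a,b}$ preserves the harness property on $[a,b]$. Hence, if $\mathcal G\subset\F_{a,b}$ is a $\sigma$-algebra and $\xi$ involves only times in $[a,b]$, then $\E[\xi|\mathcal G]$ depends only on $\hat\xi$. Choose versions for a countable basis of $\cA$, and apply Lemma \ref{l:functional} with a countable dense set of times. We find that $\hat\xi\mapsto\E[\xi|\mathcal G]$ is almost surely the functional of a harness on $[a,b]$. This is how conditioned harnesses are understood below.

For $s<t<u$, the symbols of $(X_t-X_s)^2$ and $(X_t-X_s)(X_u-X_t)$ are
\begin{equation}\label{symbols}
(t-s)^2\sH^2+(t-s)\sT\qquad\text{and}\qquad(t-s)(u-t)\sH^2 .
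\end{equation}
Since $X_t-\E[X_t|\F_{s,u}]=\frac{u-t}{u-s}(X_t-X_s)-\frac{t-s}{u-s}(X_u-X_t)$, the symbol of $W_{t,s,u}$ is $\sT$. So for polynomials $\xi$ and $\zeta$ that involve times $\le s$ and $\ge u$ respectively,
\begin{equation}\label{VT}
\E[\xi V_{s,u}\zeta]=\varphi(\hat\xi\,\sT\,\hat\zeta).
\end{equation}
Therefore $V_{s,u}$ does not depend on $t$, and $c=\varphi(\sT)$, $c\lambda=\varphi(\sT^2)$. Conditions \eqref{free} and \eqref{balanced} are equivalent, respectively, to
\begin{align}
c\,\varphi(p\sT q)&=\varphi(p\sT)\,\varphi(\sT q),\qquad p,q\in\cA,\label{freeA}\\
\varphi(p\sT q)&=\lambda\,\varphi(p)\,\varphi(q),\qquad p,q\in\cA.\label{balancedA}
\end{align}
Both say that the commutator $\sT$ has rank one. We now check that our terminology agrees with that of \cite{BMW}.

\begin{proposition}\label{p:quadratic}
Let $\sigma,\tau\ge0$, $\sigma\tau<1$ and $1+\alpha\beta>0$, where $\alpha=\frac{\eta+\sigma\theta}{1-\sigma\tau}$ and $\beta=\frac{\theta+\tau\eta}{1-\sigma\tau}$. The quadratic harness with $\gamma=-\sigma\tau$ from \cite[Theorem 1.1]{BMW} is free, with $\lambda=\frac{1+\alpha\beta}{1-\sigma\tau}$. Its measures $\mu_0$ and $\mu_1$ are semicircle laws, possibly degenerate, with means $\frac{\beta+\tau\alpha}{1-\sigma\tau}$, $\frac{\alpha+\sigma\beta}{1-\sigma\tau}$ and variances $\frac{\tau\lambda}{1-\sigma\tau}$, $\frac{\sigma\lambda}{1-\sigma\tau}$. Conversely, if a quadratic harness satisfies \eqref{standard} and is free, then $\gamma=-\sigma\tau$.
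\end{proposition}

\begin{proof}
The bound in \eqref{standard} follows from the recurrence in \cite[Proposition 2.2]{BMW}. On $[0,\infty)$ the symbol of $X_t$ is $\sA+t\sB$, we have $\varphi(\sA p)=\varphi(p\sB)=0$, and $c=1$. With $\Delta=\frac{X_u-X_s}{u-s}$ and $\tilde\Delta=\frac{uX_s-sX_u}{u-s}$, a quadratic harness satisfies
\[
\Var[X_t|\F_{s,u}]=\frac{(u-t)(t-s)}{u(1+\sigma s)+\tau-\gamma s}\bigl(1+\eta\tilde\Delta+\theta\Delta+\sigma\tilde\Delta^2+\tau\Delta^2-(1-\gamma)\tilde\Delta\Delta\bigr).
\]
The symbols of $\tilde\Delta^2$, $\Delta^2$, $\tilde\Delta\Delta$ are $\sA^2+\frac{su}{u-s}\sT$, $\sB^2+\frac1{u-s}\sT$, $\sA\sB-\frac s{u-s}\sT$. Formula \eqref{VT} holds on $[0,\infty)$ by the same calculation. It shows that $\varphi$ vanishes on the two-sided ideal generated by
\[
\sN=\sB\sA-\gamma\sA\sB-1-\eta\sA-\theta\sB-\sigma\sA^2-\tau\sB^2 .
\]
This is the $q$-commutation equation of \cite{BMW1}. We work modulo this ideal.

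Let $\gamma=-\sigma\tau$, $\sa=\sB-\sigma\sA-\alpha$, $\ssb=\sA-\tau\sB-\beta$ and $k=1+\alpha\beta$. Then $\sN=0$ reads $\sa\ssb=k$, and $(1-\sigma\tau)\sT=k-\ssb\sa$. So the words $\ssb^i\sa^j$ span the algebra, $\sa\sT=\sT\ssb=0$, and $\sT^2=\frac{k}{1-\sigma\tau}\sT$. Moreover,
\begin{equation}\label{ab}
(1-\sigma\tau)\sA=\ssb+\tau\sa+\beta+\tau\alpha,\qquad(1-\sigma\tau)\sB=\sa+\sigma\ssb+\alpha+\sigma\beta .
\end{equation}
The equation $\varphi(\sA\ssb^i\sT q)=0$ is thus a recurrence in $i$ for $\varphi(\ssb^i\sT q)$. It gives $\varphi(\ssb^i\sT q)=u_i\varphi(\sT q)$ with $u_i$ independent of $q$, and \eqref{freeA} follows. By Theorem \ref{structure}(i), $\mu_0$ and $\mu_1$ are the laws of $\sA$ and $\sB$ under $\psi(p)=\varphi(\sT p\sT)/\lambda$. Since $\psi(\ssb^i\sa^j)=0$ unless $i=j=0$, the moments of $\ssb+\tau\sa$ count Dyck paths and are those of a centered semicircle law with variance $\tau k$. The same holds for $\sa+\sigma\ssb$ with variance $\sigma k$. Now use \eqref{ab}.

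For the converse put $m_{ij}=\varphi(\sB^i\sA^j)$, and note that $\lambda=\varphi(\sB\sA\sB\sA)$. Applying $\varphi$ to $\sN\sA$, $\sB\sN$, $\sN\sA^2$, $\sN\sB\sA$, $\sB\sN\sA$ gives
\begin{gather*}
m_{12}=\theta+\tau m_{21},\quad m_{21}=\eta+\sigma m_{12},\quad m_{13}=\theta m_{12}+\tau m_{22},\quad \lambda=1+\theta m_{21}+\tau m_{31},\\
m_{22}-\gamma\lambda=1+\eta m_{12}+\theta m_{21}+\sigma m_{13}+\tau m_{31}.
\end{gather*}
Hence $(1-\sigma\tau)(m_{22}-m_{21}m_{12})=(1+\gamma)\lambda$. But \eqref{freeA} with $p=\sB$, $q=\sA$ says that $m_{22}-m_{21}m_{12}=\lambda$. So $\gamma=-\sigma\tau$.
\end{proof}

\begin{example}
Let $\mu$ be a compactly supported probability measure. Consider the centered free L\'evy process with free cumulants $\kappa_{n+2}=\int x^n\mu(dx)$ at time $1$. The moments of its classical version \cite{Bia} are $\sum\prod_{E}\kappa_{|E|}t_{\min E}$, where the sum is over non-crossing partitions and the product is over their blocks. These are the vacuum moments of the ordered products of $\sA+t\sB$ in Voiculescu's model \cite{Voi}, in which $\sA=S$ is the shift $e_n\mapsto e_{n+1}$ and $\sB=\sum_{n\ge1}\kappa_{n+1}S^{*n}$. Here $\sT e_n=\kappa_{n+2}e_0$. So the process is a free harness with triple $(1,\mu,\delta_0)$.
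\end{example}

\section{One dimensional distributions}\label{s:onedim}

In this section and the next one, $Y$ is a balanced harness with constant $\lambda$, bound $K$ and functional $\psi$.

Resolvents $(z-\sX_t)^{-1}=\sum_nz^{-n-1}\sX_t^n$ are treated as formal series graded by degree. Identities between them hold degree by degree. After a functional is applied and factored at $\sT$, all series below converge for $|z|>K$, and the resulting identities extend by analytic continuation.

\begin{lemma}\label{l:euler}
For $0<t<1$, $Y_t$ has a density $\rho_t$, which is bounded in every $L^p$, $1\le p<\infty$, locally uniformly in $t$. There is a function $v$, bounded locally uniformly in $t$, such that $\varrho=\lambda\rho$ and $v$ satisfy the first equation in \eqref{euler}. If $Y$ is Markov, they satisfy the second one too.
\end{lemma}

\begin{proof}
Let $\Delta_-=(Y_t-Y_0)/t$ and $\Delta_+=(Y_1-Y_t)/(1-t)$. Both have symbol $\sH$. Put $v_\pm(x)=\E[\Delta_\pm|Y_t=x]$ and $v=(v_++v_-)/2$. With $\sR=(z-\sX_t)^{-1}$ define
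\begin{gather*}
G=\psi(\sR)=\E\frac1{z-Y_t},\qquad U=\psi(\sH\sR\sH)=\E\frac{\Delta_-\Delta_+}{z-Y_t},\\
J_-=\psi(\sH\sR)=\E\frac{v_-(Y_t)}{z-Y_t},\qquad J_+=\psi(\sR\sH)=\E\frac{v_+(Y_t)}{z-Y_t}.
\end{gather*}
Since $[\sH,\sR]=\sR\sT\sR$, \eqref{balancedA} gives
\begin{equation}\label{G2}
J_--J_+=\lambda G^2 .
\end{equation}
Taking imaginary parts on $\C_+$ we get $2\lambda|\re G|\,|\im G|\le\|v_--v_+\|_\infty|\im G|$. So $\re G$ is bounded, and it is $O(1/|z|)$ at infinity. By the theorem of M.~Riesz on conjugate functions, $G$ is in the Hardy space $H^p(\C_+)$ for $1<p<\infty$, with norm locally bounded in $t$. This proves the first claim. Write $G(x+i0)=h(x)-i\pi\rho_t(x)$. Then \eqref{G2} yields
\begin{equation}\label{vdiff}
(v_--v_+)\rho_t=2\lambda h\rho_t .
\end{equation}

Next, $\partial_t\sR=\sR\sH\sR=\sR^2\sH+\sR^2\sT\sR=\sH\sR^2-\sR\sT\sR^2$. With primes denoting derivatives in $z$, \eqref{balancedA} gives
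\begin{gather*}
\partial_tG=-J_+'-\lambda GG'=-J_-'+\lambda GG',\\
\partial_tJ_+=-U'+\lambda GJ_+',\qquad\partial_tJ_-=-U'-\lambda GJ_-' .
\end{gather*}
Put $J=(J_++J_-)/2$. By \eqref{G2},
\begin{equation}\label{cauchyeuler}
\partial_tG=-J',\qquad\partial_tJ=-\bigl(U+\tfrac13\lambda^2G^3\bigr)' .
\end{equation}
The function $J$ is the Cauchy--Stieltjes transform of $\rho v$, and $G^3\in H^2$ is that of $3h^2\rho-\pi^2\rho^3$. If $Y$ is Markov, then $U$ is the transform of $v_+v_-\rho$, which equals $(v^2-\lambda^2h^2)\rho$ by \eqref{vdiff}. In that case $U+\frac13\lambda^2G^3$ is the transform of $\rho v^2-\frac13\pi^2\lambda^2\rho^3$.

Comparing powers of $1/z$ in \eqref{cauchyeuler}, we obtain \eqref{euler} tested against polynomials in $x$. This suffices, because all the densities are supported in $[-K,K]$. They are jointly measurable in $(t,x)$, being boundary values of continuous functions.
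\end{proof}

The next lemma rests on a convexity identity of the same type as the bilinear virial identities of Planchon and Vega \cite{PV}.

\begin{lemma}\label{l:unique}
Consider solutions of \eqref{euler} such that $\varrho\ge0$ has bounded support, $\varrho\in L^6$ and $v\in L^\infty$ on every strip $[\epsilon,1-\epsilon]\times\R$, and $t\mapsto\varrho_t(x)dx$ has a weakly continuous extension to $[0,1]$. If two such solutions have the same limits at $t=0$ and at $t=1$, then they have the same $\varrho$.
\end{lemma}

\begin{proof}
Let $(\varrho,v)$ and $(\tilde\varrho,\tilde v)$ be the solutions, and let $\Pi=\varrho v^2-\pi^2\varrho^3/3$. Put $m=\varrho v-\tilde\varrho\tilde v$ and $f(t,x)=\int_{-\infty}^x(\varrho_t-\tilde\varrho_t)$. The total masses are constant and equal, so $f$ has bounded support. We have $\partial_tf=-m$ and $\partial_xf=\varrho-\tilde\varrho$. These functions, as well as $\Pi$ and $\tilde\Pi$, are locally square-integrable.

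We may therefore test $\partial_tm+\partial_x(\Pi-\tilde\Pi)=0$ against $\chi(t)f(t,x)$, where $0\le\chi\in C_c^\infty(0,1)$. This gives
\begin{align*}
\frac12\iint\chi''f^2&=\iint\chi\,\bigl[m^2-(\Pi-\tilde\Pi)(\varrho-\tilde\varrho)\bigr]\\
&=\iint\chi\,\Bigl[\varrho\tilde\varrho(v-\tilde v)^2+\frac{\pi^2}3(\varrho^3-\tilde\varrho^3)(\varrho-\tilde\varrho)\Bigr]\ge0 .
\end{align*}
So $t\mapsto\int f(t,x)^2dx$ is convex. It is nonnegative, continuous on $[0,1]$, and zero at both ends. Hence it vanishes.
\end{proof}

\section{Entrance laws and the Markov property}\label{s:markov}

Let $z_t$ be a complex affine function of $t$ and let $\sR_t=(z_t-\sX_t)^{-1}$. Since $z_t-\sX_t$ is affine, the derivative of $(t-s)\sR_t$ is $\sR_t(z_s-\sX_s)\sR_t$. Also $[\sR_t,z_s-\sX_s]=-(t-s)\sR_t\sT\sR_t$. Hence
\begin{equation}\label{line}
\frac{d}{dt}\bigl[(t-s)\sR_t\bigr]=(z_s-\sX_s)\sR_t^2-(t-s)\sR_t\sT\sR_t^2 .
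\end{equation}

Fix $s\in[0,1)$ and $x\in\R$. An \emph{entrance law at $(s,x)$} is the law of a harness $(Z_t)_{t\in[s,1]}$ with $Z_s=x$ whose functional $\ell$ satisfies
\begin{equation}\label{entranceA}
\ell(p\sT q)=\lambda\,\ell(p)\,\psi(q),\qquad p,q\in\cA .
\end{equation}
By \eqref{VT}, this means that for $s<r<u$
\begin{equation}\label{entrance}
\E[\xi(Z)V_{r,u}\,\zeta(Z)]=\lambda\,\E\xi(Z)\,\E\zeta(Y)
\end{equation}
for all bounded measurable functions $\xi$ of the path on $[s,r]$ and $\zeta$ of the path on $[u,1]$.

We need three simple properties. First, the average of two entrance laws is an entrance law. Second, so is an entrance law conditioned on a \emph{germ event}, that is, on an event in $\bigcap_{t>s}\F_{\le t}$. Indeed, the conditioning preserves \eqref{entrance} and the harness property on $(s,1]$, and the latter extends to $[s,1]$ by $L^2$-continuity. Third, an entrance law is determined by the law of $Z_1$. This follows from \eqref{entranceA} by induction on the degree, because a word of length $n$ in $\sX_s,\sB$ equals $\sX_s^i\sB^{n-i}$ plus a sum of terms $p\sT q$ of degree $n$.

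Write $\Delta_t=(Z_t-x)/(t-s)$. In this section limits as $t\downarrow s$ are taken through the rationals.

\begin{proposition}\label{p:entrance}
Suppose that there is more than one entrance law at $(s,x)$.
\begin{enumerate}
\item[(a)] Under each of them $\Delta_t$ has almost surely a finite limit $\Delta_s$ as $t\downarrow s$. The law of $\Delta_s$ determines the entrance law.
\item[(b)] There is a nonempty open interval $I$ such that $\PP(Y_t\in x+(t-s)I)=0$ for all $t\in(s,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $w\in\C_+$ take $z_t=x+(t-s)w$. For an entrance law put $g_t(w)=\E(w-\Delta_t)^{-1}$, which is never zero. Let $\zeta$ be a polynomial involving times $\ge u$. Multiply \eqref{line} by $\hat\zeta$ on the right and apply $\ell$. The first term vanishes because $Z_s=x$, and we get
\begin{equation}\label{ode}
\frac d{dt}\,\E\frac{\zeta(Z)}{w-\Delta_t}=-\lambda\,g_t(w)\,\E\frac{\zeta(Y)}{(z_t-Y_t)^2},\qquad s<t\le u .
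\end{equation}
The integrated form of \eqref{ode} holds first for large $|w|$, and then on $\C_+$ by analyticity.

Let $L$ and $\tilde L$ be two entrance laws. With $\zeta=1$, \eqref{ode} shows that
\begin{equation}\label{ratio}
g_t/g_1=\tilde g_t/\tilde g_1,\qquad s<t\le1 .
\end{equation}
Let $Q=(L+\tilde L)/2$, and let $h_t\in[0,2]$ be the density of $L$ with respect to $Q$ on $\F_{\ge t}$. Fix $w$ and put
\[
N_t=\frac{k_t}{w-\Delta_t},\qquad k_t=\frac{h_t}{g_1(w)}-\frac{2-h_t}{\tilde g_1(w)} .
\]
By \eqref{ode} and \eqref{ratio}, $\E_Q[N_t\zeta]$ does not depend on $t\in(s,u]$. So both $N_t$ and $k_t$ are bounded $Q$-martingales for the $\sigma$-algebras $\F_{\ge t}$, which increase as $t\downarrow s$. They converge almost surely and in $L^1$.

Let $D$ be the germ event that $\Delta_t$ has a finite limit. Take $L\ne\tilde L$. If $\lim N_t=0$ almost surely, then all $N_t$ vanish, so each $h_t$ is constant and $L=\tilde L$. Hence $\lim N_t\ne0$ with positive probability. On this event $w-\Delta_t=k_t/N_t$ converges, so $Q(D)>0$. Let $L^*=Q(\cdot|D)$. Its transforms $g^*_t$ converge to the Cauchy--Stieltjes transform $g_s^*$ of the law of $\Delta_s$. By \eqref{ratio}, $g_t(w)$ has a nonzero limit for every entrance law.

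Suppose that some entrance law charges the complement of $D$. By conditioning we get an entrance law $L^{**}$ with $L^{**}(D)=0$. Apply the martingale argument to the pair $L^*,L^{**}$. Now $h_t\to2\cdot1_D$, so $k_t$ has a nonzero limit, and $(w-\Delta_t)^{-1}$ converges almost surely. Outside $D$ its limit must be $0$. Thus $g_t^{**}(w)\to0$, which is a contradiction.

So every entrance law is carried by $D$, and \eqref{ratio} gives $g_1=g_sg_1^*/g_s^*$. The law of $\Delta_s$ therefore determines the law of $Z_1$. This proves (a).

By (a), $\Delta_s$ is not constant under $Q$ when $L\ne\tilde L$. Choose $y_1<y_2$ such that the germ events $\{\Delta_s\le y_1\}$ and $\{\Delta_s\ge y_2\}$ have positive probability. Conditioning on them gives entrance laws $L^-$ and $L^+$. By \eqref{ratio}, $g_t^-=\kappa\,g_t^+$, where $\kappa=g_s^-/g_s^+$. The function $\kappa$ is analytic near $I=(y_1,y_2)$ and negative on $I$. By the Stieltjes inversion formula, the law of $\Delta_t$ under $L^-$ is equal on $I$ to $\kappa$ times its law under $L^+$. Both laws are nonnegative, so both vanish on $I$. Now \eqref{entrance}, with $\xi=1$, $u=t$ and $\zeta$ the indicator of $\{\Delta_t\in I\}$, gives (b).
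\end{proof}

\begin{proposition}\label{p:markov}
Every balanced harness is Markov.
\end{proposition}

\begin{proof}
Fix $0<s<u<1$ and let $F(t,y)=\PP(Y_t\le y)$. By the first part of Lemma \ref{l:euler}, $F$ is continuous on $(0,1)\times\R$, with $\partial_yF=\rho$ and $\partial_tF=-\rho v$.

Suppose that there is more than one entrance law at $(s,x)$. By Proposition \ref{p:entrance}(b), $\rho$ vanishes in an open cone with vertex $(s,x)$, so $F$ is constant in that cone. Hence $F(s,x)$ is a value that $F(u,\cdot)$ takes on a whole interval. There are only countably many such values, and $F(s,Y_s)$ is uniformly distributed. So almost surely there is at most one entrance law at $(s,Y_s)$.

Let $\ell$ be the random functional of $(Y_t)_{t\ge s}$ conditioned on $\F_{\le s}$. For every polynomial $\xi$ involving times $\le s$,
\[
\E[\xi\,\ell(p\sT q)]=\psi(\hat\xi p\sT q)=\lambda\psi(\hat\xi p)\psi(q)=\lambda\,\E[\xi\,\ell(p)]\,\psi(q).
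\]
Thus $\ell$ is almost surely the functional of an entrance law at $(s,Y_s)$. Its conditional distribution given $Y_s$ is therefore a point mass. This is the Markov property.
\end{proof}

\section{Harnesses with finitely many states}\label{s:finite}

We will obtain balanced harnesses as limits of finite Markov chains. The construction uses Moser's Lax pair \cite{Mos} and the rank one commutation relation of \cite{KKS}. For the attractive sign of the interaction, one matrix of the Lax pair is a Markov generator, and the Lax equation gives the harness property.

\begin{proposition}\label{p:finite}
Let $\lambda>0$, and let $a_1<\dots<a_n$ and $b_1<\dots<b_n$ be points of $[-K_0,K_0]$. There is a harness $Y$ bounded by $2\sqrt{K_0^2+\lambda}$ such that $Y_0$ is uniform on $\{a_i\}$, $Y_1$ is uniform on $\{b_i\}$, and its functional $\psi_n$ satisfies
\begin{equation}\label{finiteA}
\psi_n(p\sT q)=\lambda\,\psi_n(p)\psi_n(q)-\frac\lambda n\,\psi_n(pq),\qquad p,q\in\cA .
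\end{equation}
\end{proposition}

\begin{proof}
Put $g=\lambda/n$. Minimize
\[
\int_0^1\Bigl(\frac12\sum_i\dot x_i^2+\sum_{i<j}\frac{g^2}{(x_i-x_j)^2}\Bigr)dt
\]
over the paths $x_1\le\dots\le x_n$ of Sobolev class $H^1$ with $x_i(0)=a_i$ and $x_i(1)=b_i$. The affine path has finite action, and a minimizer exists by weak compactness and Fatou's lemma. A collision at time $t_0$ would give $(x_i-x_j)^2\le C|t-t_0|$, and hence infinite action. So there are no collisions, and the minimizer is a smooth solution of
\begin{equation}\label{CM}
\ddot x_i=-2g^2\sum_{j\ne i}(x_i-x_j)^{-3}.
\end{equation}

Define time-dependent matrices $X=\operatorname{diag}(x_i)$, $H$ and $M$ by
\[
H_{ij}=\frac g{x_j-x_i},\quad M_{ij}=\frac g{(x_j-x_i)^2}\quad(i\ne j),\qquad H_{ii}=\dot x_i,\quad M_{ii}=-\sum_{j\ne i}M_{ij}.
\]
Let $\one$ be the column of ones, and let $\nabla=\frac d{dt}+[M,\,\cdot\,]$, which is a derivation. Direct inspection gives
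\[
\nabla X=H,\qquad[H,X]=g(\one\one^T-I).
\]
The last matrix is constant and commutes with $M$. Applying $\nabla$ to it we get $[\nabla H,X]=0$, so $\nabla H$ is diagonal. Its diagonal entries are $\ddot x_i+2g^2\sum_{j\ne i}(x_i-x_j)^{-3}$. By \eqref{CM}, $\nabla H=0$.

Let $(i_t)$ be the Markov chain on $\{1,\dots,n\}$ with generator $M(t)$ and uniform initial law. It stays uniform because $M$ is symmetric. Put $Y_t=x_{i_t}(t)$. The transition matrix $P_t$ from time $0$ to time $t$ solves $\dot P=PM$, so $\frac d{dt}(PCP^{-1})=P(\nabla C)P^{-1}$ for every matrix function $C$. Hence $PHP^{-1}$ is constant, and
\[
P_tX(t)P_t^{-1}=X(0)+tH(0)=:C_t .
\]
For $t_1\le\dots\le t_k$ this gives $\E[Y_{t_1}\cdots Y_{t_k}]=\frac1n\one^TC_{t_1}\cdots C_{t_k}\one$. By Lemma \ref{l:functional}, $Y$ is a harness. In this representation $\sT$ becomes $g(\one\one^T-I)$, which proves \eqref{finiteA}.

It remains to bound $Y_t$ for $0<t<1$. Let $m_k=\E Y_t^k$ and $\bar Y=(1-t)Y_0+tY_1$. Applying $\psi_n$ to $[\sH,\sX_t^k]=\sum_{i+j=k-1}\sX_t^i\sT\sX_t^j$ we get
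\[
\E[(Y_t-\bar Y)Y_t^k]=t(1-t)\Bigl(\lambda\sum_{i+j=k-1}m_im_j-gk\,m_{k-1}\Bigr).
\]
Take $k=2p+1$ and drop the last term, which is nonpositive. We have $2|\bar YY_t^k|\le Y_t^{2p+2}+K_0^2Y_t^{2p}$. For odd $i,j$, the Cauchy--Schwarz inequality gives $2|m_im_j|\le m_{i-1}m_{j+1}+m_{i+1}m_{j-1}$. Since $t(1-t)\le1/4$, we obtain
\[
m_{2p+2}\le(K_0^2+\lambda)\sum_{i+j=p}m_{2i}m_{2j}.
\]
Comparison with the Catalan recurrence gives $m_{2p}\le4^p(K_0^2+\lambda)^p$ for all $p$. This is the required bound.
\end{proof}

\section{Trace formula and small jumps}\label{s:trace}

The first lemma is a version of the trace formula of Pincus, Helton--Howe and Carey--Pincus, see \cite{HH,CP}. We include a proof of the form that we need. The letter $x$ also denotes the operator of multiplication by $x$.

\begin{lemma}\label{l:trace}
Let $\nu$ be a compactly supported probability measure on $\R$. Let $H$ be a bounded operator on $L^2(\nu)$ that preserves real functions, with $[H,x]$ of trace class. There is a complex function $\omega$, vanishing off the support of $\nu$, such that $|\omega|\le\|H\|$ and
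\[
\tr\bigl(f(x)[H^m,x]\bigr)=\frac1\pi\int f(x)\,\im\bigl(\omega(x)^m\bigr)\,dx
\]
for all $m\ge1$ and all bounded Borel $f$.
\end{lemma}

\begin{proof}
Let $w$ be the density of the absolutely continuous part of $\nu$, and let $P_{ac}$ be the projection onto the corresponding subspace. As $[H,x]$ is of trace class, Pearson's theorem \cite[Theorem XI.7]{RS} says that $e^{-irx}He^{irx}P_{ac}$ has a strong limit as $r\to\infty$. The limit commutes with all $e^{irx}$. So it is multiplication by a function $\omega$ with $|\omega|\le\|H\|$, which we take to vanish where $w=0$ and on a null set carrying the singular part of $\nu$.

Let $S=H^m$. Then $e^{-irx}Se^{irx}P_{ac}\to\omega^m$ as $r\to\infty$. By complex conjugation, the limit as $r\to-\infty$ is $\bar\omega^m$.

Write $[S,x]u=\sum_ka_k\int b_ku\,d\nu$ with $\sum\|a_k\|\|b_k\|<\infty$, and put $d=\sum a_kb_k\in L^1(\nu)$. Then $\tr(f(x)[S,x])=\int fd\,d\nu$. Let $E$ be a set on which $w$ is bounded and which carries no singular mass. Integrate the identity $\frac d{dr}e^{-irx}Se^{irx}=ie^{-irx}[S,x]e^{irx}$ over $r\in\R$, with $1_E$ on both sides. Plancherel's theorem gives
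\[
\int_E(\omega^m-\bar\omega^m)\,w\,dx=2\pi i\int_Ed\,w^2\,dx .
\]
Hence $\pi dw=\im\omega^m$ almost everywhere.

It remains to show that $\tr(1_E[S,x])=0$ for every compact set $E$ of Lebesgue measure zero. Split $E$ into finitely many pieces whose diameters add up to at most $1/n$. Let $P_n$ be the orthogonal projection onto the span of their indicators. Then $P_n\to1_E$ strongly, and the trace norm of $[x,P_n]$ is at most $2/n$. So
\[
\tr(1_E[S,x])=\lim\tr(P_n[S,x])=\lim\tr(S[x,P_n])=0.\qedhere
\]
\end{proof}

Now let $X$ be a Markov harness with functional $\varphi$, and let $0<t<1$. Define linear maps $\cE_t,\cE_t^*:\cA\to L^\infty(\nu_t)$ by $\cE_t(\hat\zeta)(X_t)=\E[\zeta|X_t]$ and $\cE_t^*(\hat\xi)(X_t)=\E[\xi|X_t]$, where $\zeta$ involves times $\ge t$ and $\xi$ involves times $\le t$. The Markov property gives
\begin{equation}\label{pairing}
\varphi(pq)=\int\cE_t^*(p)\,\cE_t(q)\,d\nu_t .
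\end{equation}
By \eqref{symbols} the limits \eqref{HT} exist, with $H_tf=\cE_t(\sH f(\sX_t))$ and $T_tf=\cE_t(\sT f(\sX_t))$. For a balanced harness, $T_tf=\lambda\int f\,d\nu_t$, so its jump kernel is $\lambda\rho_t(y)dy/(y-x)^2$.

\begin{proposition}\label{p:nuclear}
If $X$ is nuclear, then $\tr(1_ET_t)=\int_E\varrho_t\,dx$, where $(\varrho,v)$ is a solution of \eqref{euler} of the kind considered in Lemma \ref{l:unique}.
\end{proposition}

\begin{proof}
Let $g$ be a polynomial. By \eqref{pairing}, $\int g\,\cE_t(\sH q)\,d\nu_t=\int\cE_t^*(g(\sX_t)\sH)\,\cE_t(q)\,d\nu_t$. Taking $q=f(\sX_t)$ shows that $\cE_t^*(g(\sX_t)\sH)=H_t^*g$. Therefore $\cE_t(\sH q)=H_t\cE_t(q)$ for all $q\in\cA$. Let $\Theta_t$ be the representation of $\cA$ on $L^2(\nu_t)$ with $\Theta_t(\sX_t)=x$ and $\Theta_t(\sH)=H_t$. Then $\cE_t(pq)=\Theta_t(p)\cE_t(q)$, and $\Theta_t(\sT)=[H_t,x]=T_t$.

For $s<t$ let $P:L^2(\nu_t)\to L^2(\nu_s)$ be the transition operator. We have $P\cE_t=\cE_s$ and $P^*\cE_s^*=\cE_t^*$. The ranges of $\cE_s$ and $\cE_t^*$ contain all polynomials, so $P$ and $P^*$ have dense ranges. Hence both are injective. Also $P\Theta_t(p)=\Theta_s(p)P$.

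Let $\mathcal J$ be the two-sided ideal generated by $\sT$, and let $p\in\mathcal J$. The operators $\Theta_s(p)$ and $\Theta_t(p)$ are of trace class. The operator $P$ embeds each generalized eigenspace of $\Theta_t(p)$ into that of $\Theta_s(p)$, and $P^*$ does the same for the adjoints in the other direction. So the nonzero eigenvalues and their algebraic multiplicities agree. By Lidskii's theorem, $\tr\Theta_t(p)$ does not depend on $t$.

Following \cite{HH}, put $\{p,q\}=\tr\Theta_t([p,q])$ for $p,q\in\cA$. This antisymmetric form does not depend on $t$, and it vanishes if $p$ or $q$ is in $\mathcal J$. So it is defined on the commutative algebra $\cA/\mathcal J$. The identity $[p,qr]=[pq,r]+[rp,q]$ implies that $\{p,f(q)\}=\{pf'(q),q\}$ for every polynomial $f$. Therefore
\begin{equation}\label{hierarchy}
\frac d{dt}\frac{\{\sH^m,f(\sX_t)\}}m=\frac{\{\sH^m,f'(\sX_t)\sH\}}m=-\{f'(\sX_t)\sH^m,\sH\}=\frac{\{\sH^{m+1},f'(\sX_t)\}}{m+1}.
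\end{equation}

Let $\omega_t=v+i\pi\varrho$ be the function that Lemma \ref{l:trace} assigns to $H_t$, and put $M_m=\im(\omega_t^m)/(\pi m)$. Since $\tr[S,f(x)]=\tr(f'(x)[S,x])$ for $S=H_t^m$, we have $\frac1m\{\sH^m,f(\sX_t)\}=\int f'M_m\,dx$. Thus the moments of $M_m(t,\cdot)$ are polynomials in $t$. These functions are locally bounded and have a common compact support, so they are weakly continuous in $t$ and can be taken jointly measurable. Now \eqref{hierarchy} says that $\partial_tM_m+\partial_xM_{m+1}=0$. As
\[
M_1=\varrho,\qquad M_2=\varrho v,\qquad M_3=\varrho v^2-\tfrac13\pi^2\varrho^3,
\]
this is \eqref{euler}. (We set $v=0$ where $\varrho=0$.)

By \eqref{HT}, $T_t$ preserves nonnegative functions. So $\tr(P_nT_t)\ge0$ if $P_n$ is the projection onto the step functions of a finite partition of a set $E$. Refining the partition gives $\int_E\varrho_t\,dx=\tr(1_ET_t)\ge0$. Finally, the moments of $\varrho_t$ converge as $t\to0$ and as $t\to1$, so the weak limits exist.
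\end{proof}

\begin{lemma}\label{l:lipschitz}
Let $X$ be a Markov harness bounded by $K$, and let $T_tf(x)=\int k_t(x,y)f(y)\nu_t(dy)$ for polynomials $f$. Suppose that $\nu_t$ has a bounded density and that $k_t$ is bounded and Lipschitz on $[-K,K]^2$, with all bounds locally uniform in $t\in(0,1)$. Then $X$ is nuclear, and $\tr(1_ET_t)=\int_Ek_t(x,x)\nu_t(dx)$.
\end{lemma}

\begin{proof}
A Lipschitz kernel on an interval defines a trace class operator \cite[Section III.10]{GK}. The density is bounded, so $T_t$ is of trace class too. The formula for the trace follows from the approximation by the projections $P_n$ above.

The operator $\mathcal Kf(x)=\mathrm{p.v.}\int\frac{k_t(x,y)}{y-x}f(y)\nu_t(dy)$ is bounded on $L^2(\nu_t)$, by comparison with the Hilbert transform. Put $v_+=\cE_t(\sH)$ and $v_-=\cE_t^*(\sH)$, which are bounded locally uniformly in $t$. Expanding $[\sH,f(\sX_t)]$ we get $H_tf=bf+\mathcal Kf$, where $b=v_+-\mathcal K1$. Since $\int H_tf\,d\nu_t=\int fv_-\,d\nu_t$, we also have $b=v_--\mathcal K^*1$. The kernel $\frac{k_t(x,y)-k_t(y,x)}{y-x}$ of $\mathcal K+\mathcal K^*$ is bounded. Adding the two formulas shows that $b$ is bounded, and hence so is $H_t$.
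\end{proof}

\begin{example}
For the $q$-Brownian motion with $|q|<1$, the commutation equation is $\sB\sA-q\sA\sB=1$. The functions $\cE_t(\sA^n)$ are rescaled $q$-Hermite polynomials. In this orthogonal basis $\sA$ and $\sB$ act as bounded weighted shifts, and $T_t$ is diagonal with entries $q^n$. So the process is nuclear, and Theorem \ref{universal} gives the triple $(1/(1-q),\delta_0,\delta_0)$. Its small jumps are those of a rescaled free Brownian motion, in agreement with \cite{BWang}.
\end{example}

\section{Construction and uniqueness}\label{s:constr}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $K_0$ so that $\mu_0$ and $\mu_1$ are supported in $(-K_0,K_0)$. Approximate each of them weakly by uniform laws on $n$ distinct points of this interval, and let $\psi_n$ be given by Proposition \ref{p:finite}. The corresponding harnesses have a common bound. Every $p\in\cA$ is a combination of time-ordered products, so $\psi_n(p)$ is bounded in $n$. Along a subsequence, $\psi_n$ converges pointwise to a functional $\psi$. By Lemma \ref{l:functional}, $\psi$ is the functional of a harness $Y$, and the end laws of $Y$ are $\mu_0$ and $\mu_1$. In the limit \eqref{finiteA} becomes \eqref{balancedA}, so $Y$ is balanced.

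Proposition \ref{p:markov} and Lemma \ref{l:euler} give (i) and (ii) for every balanced harness.

Let $\tilde\psi$ be the functional of another balanced harness with the same $\lambda,\mu_0,\mu_1$. By Lemmas \ref{l:euler} and \ref{l:unique}, $\psi(\sX_t^n)=\tilde\psi(\sX_t^n)$ for all $t$ and $n$. Assume that $\psi=\tilde\psi$ in degrees less than $n$. By \eqref{balancedA}, $\psi-\tilde\psi$ vanishes on all elements $p\sT q$ of degree $n$. So its value $d_k$ on a word of length $n$ in $\sA,\sB$ depends only on the number $k$ of letters $\sB$. Then
\[
0=(\psi-\tilde\psi)(\sX_t^n)=\sum_{k=0}^n\binom nk t^k(1-t)^{n-k}d_k\qquad\text{for all }t,
\]
so all $d_k$ vanish. By induction $\psi=\tilde\psi$. The processes are bounded, so they have the same law.

To prove (iii), take $\im z_s$ and $\im z_u$ large and put $e(t)=(t-s)\psi(\sR_s\sR_t)$. Multiply \eqref{line} by $\sR_s$ on the left and apply $\psi$. We get
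\[
e'(t)=(1-\lambda e(t))\,\psi(\sR_t^2),\qquad e(s)=0 .
\]
Hence $1-\lambda e(u)=\exp(-\lambda\int_s^u\psi(\sR_t^2)dt)$, which is \eqref{twopoint}. Both sides are analytic in $(z_s,z_u)\in\C_+^2$, so the formula holds in general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\varphi$ be the functional of $X$, and put
\[
\ell(p)=\frac{\varphi(p\sT)}c,\qquad r(p)=\frac{\varphi(\sT p)}c,\qquad\psi(p)=\frac{\varphi(\sT p\sT)}{c\lambda}.
\]
For times in $[s,u]\subset(0,1)$, these functionals give the moments of $X$ under the probabilities with densities $W_u''/c$, $W_s'/c$ and $W_s'W_u''/(c\lambda)$. By Lemma \ref{l:functional} they are functionals of harnesses on $[0,1]$. From \eqref{freeA} we get
\begin{equation}\label{factor}
\begin{aligned}
\varphi(p\sT q)&=c\,\ell(p)r(q),&\ell(p\sT q)&=\lambda\,\ell(p)\psi(q),\\
r(p\sT q)&=\lambda\,\psi(p)r(q),&\qquad\psi(p\sT q)&=\lambda\,\psi(p)\psi(q).
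\end{aligned}
\end{equation}
The last identity says that $\psi$ belongs to a balanced harness $Y$. Let $\mu_0,\mu_1$ be its end laws. By the uniqueness in Theorem \ref{main}, the formula in (i) holds. Conversely, this formula determines $\lambda$ and the law of $Y$. This proves (i).

Let $\kappa_0$ be the initial law of the harness $\ell$, and let $\ell^x$ be its functional conditioned on the initial value $x$. Define $\kappa_1$ and $r^y$ in the same way from the final value of the harness $r$. Let $\varphi^{x,y}$ be the functional of $X$ conditioned on $X_0=x$, $X_1=y$, and put $V(x,y)=\varphi^{x,y}(\sT)$. For polynomials $f,g$, \eqref{factor} gives
\begin{align*}
\E\bigl[f(X_0)g(X_1)\varphi^{X_0,X_1}(p\sT q)\bigr]&=\varphi\bigl(f(\sA)p\sT qg(\sB)\bigr)\\
&=c\iint f(x)g(y)\,\ell^x(p)r^y(q)\,\kappa_0(dx)\kappa_1(dy).
\end{align*}
Taking $p=q=1$, we see that $c\,\kappa_0\otimes\kappa_1$ has density $V$ with respect to the law of $(X_0,X_1)$. Therefore, almost surely,
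\[
\varphi^{x,y}(p\sT q)=V(x,y)\,\ell^x(p)\,r^y(q).
\]
In the same way $\ell^x(p\sT q)=\lambda\ell^x(p)\psi(q)$ for $\kappa_0$-almost all $x$.

If $V(x,y)=0$, then all the variables $W_{t,0,1}$ vanish and the conditioned process is affine. If $V(x,y)>0$, then $\varphi^{x,y}$ satisfies \eqref{freeA}, and $\varphi^{x,y}(\sT p\sT)=V(x,y)\lambda\psi(p)$. So the conditioned process is free and has the same triple. For $X=Y$ we have $\kappa_0=\mu_0$ and $\kappa_1=\mu_1$. This proves (ii).

Now let $X_0=x$ and $X_1=y$ be constant. By \eqref{factor}, $\ell$ is the functional of an entrance law at $(0,x)$. The set of these entrance laws depends only on $x$ and the triple. By Proposition \ref{p:entrance}, either it has a single element, or the interval $I$ exists and $\ell$ is determined by the initial slope law. After time reversal the same argument applies to $r$. By \eqref{factor}, $c$, $\ell$ and $r$ determine $\varphi$ on the ideal generated by $\sT$. This ideal and the words $\sA^i\sB^j$ span $\cA$, and $\varphi(\sA^i\sB^j)=x^iy^j$. This proves (iii).
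\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $(\varrho,v)$ be given by Proposition \ref{p:nuclear}. By the first equation in \eqref{euler}, $\lambda=\int\varrho_t\,dx$ is constant. Suppose that $\lambda>0$, and let $\lambda\mu_0$ and $\lambda\mu_1$ be the weak limits of $\varrho_t\,dx$ at $t=0$ and $t=1$. Let $Y$ be the balanced harness with triple $(\lambda,\mu_0,\mu_1)$, and let $\rho_t$ be its densities. Both $\varrho$ and $\lambda\rho$ satisfy the assumptions of Lemma \ref{l:unique}, with the same limits. Hence $\varrho=\lambda\rho$. Any balanced harness with constant $\lambda$ and these one dimensional laws has the same triple, so it has the same law as $Y$.
\end{proof}

\end{document}
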